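\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Bc}{\mathrm{Bc}}
\newcommand{\NN}{\mathbb N}
\newcommand{\oN}{\overline{\mathbb N}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Universality of quantized barycenters\\ and stability thresholds of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

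\begin{document}
\maketitle

\begin{abstract}
A Fano manifold has a sequence of stability thresholds $\delta_k$, whose limit $\delta$ governs the existence of K\"ahler--Einstein metrics. In the toric case $\delta_k\le1$, and $\delta_k$ is computed from the barycenter of the lattice points in the $k$-th dilate of a polytope. Which sequences occur? First, we show that \emph{every} convergent sequence in $[0,1]$ is a uniform limit of the sequences $(\delta_k)$ of toric Fano manifolds. The set of levels at which $\delta_k$ is exactly $1$, the level $k=\infty$ included, can at the same time be any prescribed finite set. Second, we determine all possible vanishing sets and orders of decay of the quantized barycenters of smooth reflexive polytopes. This answers questions of Jin--Rubinstein and Jin--Rubinstein--Zhang. Third, every finite set is the set of Chow polystable levels of a K\"ahler--Einstein toric Fano manifold. As an application, there are K-stable Fano manifolds with arbitrarily many arbitrarily small $\delta_k$. The proofs combine lattice point counting, a sieve argument, and a mean field limit.
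\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{An inverse problem for lattice polytopes}

Let $M\cong\ZZ^n$ be a lattice and $P\subset M_\RR$ an $n$-dimensional lattice polytope. Write $\NN=\{1,2,\ldots\}$, and let $\oN=\NN\cup\{\infty\}$ be its one-point compactification. We call the elements of $\oN$ \emph{levels}. For $k\in\NN$ let $\mu_k^P$ be the uniform probability measure on $P\cap k^{-1}M$, and let $\mu_\infty^P$ be the normalized Lebesgue measure on $P$. The \emph{quantized barycenters} of $P$ are
$$
\Bc_k(P):=\int x\,d\mu^P_k(x),\qquad k\in\oN,
$$
and $\Bc(P):=\Bc_\infty(P)$ is the usual barycenter.

Jin and Rubinstein proved that $\Bc_k(P)$ is a rational function of $k$, so that for large $k$
\begin{equation}\label{expansion}
\Bc_k(P)=\sum_{i\ge0}a_i(P)k^{-i},\qquad a_0(P)=\Bc(P).
\end{equation}
They also showed that it is constant as soon as it takes one value $n+1$ times \cite[Theorem 2.3]{JR}. These results start from a polytope and describe its sequence. We study the opposite direction, for the polytopes of toric Fano manifolds, that is, for reflexive Delzant polytopes.

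\begin{problem}\label{BcProb}
For a reflexive Delzant polytope $P$, what can the set $\{k:\Bc_k(P)=0\}$ be? Which coefficient in \eqref{expansion} can be the first nonzero one?
\end{problem}

Two related questions have been raised. Jin and Rubinstein ask whether a nonconstant sequence $\Bc_k(P)$ can take the same value twice \cite[Problem 2.4]{JR}. Jin, Rubinstein and Zhang ask whether, for a toric Fano manifold, $\Bc_k(P)=0$ for a single $k$ forces $\Bc(P)=0$. They point to a singular counterexample of Nill, and report that no smooth one seems to be known \cite[\S1.1]{JRZ}.

\subsection{Relation to stability thresholds and canonical metrics}

Let $X$ be a Fano manifold. The invariant $\delta_k(X)$ of Fujita--Odaka \cite{FO} is the infimum of the log canonical thresholds of the divisors $\frac1{kh}\sum_{i=1}^h\{s_i=0\}$, where $s_1,\ldots,s_h$ is a basis of $H^0(X,-kK_X)$. Blum and Jonsson proved that $\delta_k$ converges \cite[Theorem 4.4]{BJ}. We denote the limit by $\delta$ or $\delta_\infty$.

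Suppose that $X$ is toric, with anticanonical polytope $P=\{x:\langle x,v_i\rangle\ge-1\text{ for all }i\}$. By \cite[Corollary 7.16]{BJ} for $k=\infty$, and by Rubinstein--Tian--Zhang \cite[Corollary 7.1]{RTZ} for finite $k$,
\begin{equation}\label{RTZ}
\delta_k(X)^{-1}=1+\max_i\langle\Bc_k(P),v_i\rangle,\qquad k\in\oN.
\end{equation}
Thus $\delta_k\le1$, with equality if and only if $\Bc_k(P)=0$. For $k=\infty$, equality means that $X$ is K\"ahler--Einstein \cite{Mab,WZ}. For finite $k$, it means that $X$ has an anticanonically balanced metric of level $k$; see \cite{RTZ,JRZ}.

Tian's stabilization problem, and its extension to $\delta_k$ in \cite[Problems 1.2 and 1.3]{JR}, ask how closely the finite levels are tied to the limit. For toric Fano manifolds Tian's invariants satisfy $\alpha_k=\alpha$ for all $k$ \cite{JR1}, whereas
\begin{equation}\label{JRexp}
\delta_k=\delta-\frac{\delta(1-\delta)}{2k}+O(k^{-2})
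\end{equation}
by \cite[Corollary 2.13]{JR}. The error term depends on $X$. In order to draw conclusions about $\delta$ from a computation at a given level, one needs relations that hold for all $X$.

\begin{problem}\label{deltaProb}
Which sequences $(\delta_k(X))_{k\in\NN}$ occur? Do finitely many of the $\delta_k$ constrain the others, or constrain $\delta$?
\end{problem}

In dimension two, $\delta$ and $K_X^2$ determine every $\delta_k$ of a toric Fano manifold \cite[Corollary 2.13]{JR}. The main earlier evidence of more complicated behavior is the K\"ahler--Einstein toric sevenfold of Nill and Paffenholz \cite{NP}. Ono, Sano and Yotsutani showed that it is asymptotically Chow unstable \cite{OSY}, and it has $\delta_k<1=\delta$ for all large $k$.

\section{Results}

\subsection{Results for stability thresholds}

Our main theorem says that, up to an arbitrarily small error, convergence is the only restriction in the toric case of Problem \ref{deltaProb}.

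\begin{theorem}\label{MainThm}
Let $(d_k)_{k\in\NN}$ be a convergent sequence in $[0,1]$, with limit $d_\infty$. Let $S\subset\oN$ be a finite set such that $d_k=1$ for $k\in S$, and let $\eps>0$. There is a toric Fano manifold $X$ such that
$$
\sup_{k\in\oN}|\delta_k(X)-d_k|<\eps
\qquad\text{and}\qquad
\{k\in\oN:\delta_k(X)=1\}=S.
$$
In particular, the closure in $\ell^\infty$ of the set of sequences $(\delta_k(X))_{k\in\NN}$ of toric Fano manifolds is the set of all convergent sequences in $[0,1]$.
\end{theorem}

For instance, $\delta_k$ can alternate between the value $1$ and values below $\eps$ for as long as one likes. The next corollary records two further special cases.

\begin{corollary}\label{TwoCases}
Let $K\in\NN$ and $\eps>0$.
\begin{enumerate}[\rm(i)]
\item There is a K\"ahler--Einstein toric Fano manifold with $\delta_k<\eps$ for all $k\le K$.
\item There is a toric Fano manifold with $\delta_k=1$ for all $k\le K$ and $\delta<\eps$.
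\end{enumerate}
\end{corollary}

The dimension of $X$ depends on the data, and we do not estimate it. It has to be unbounded, since each dimension contains only finitely many toric Fano manifolds. Theorem \ref{MainThm} shows that the error in \eqref{JRexp} has no bound that tends to zero independently of the dimension.

\subsection{Results for quantized barycenters and Chow stability}

Ehrhart reciprocity gives the following restriction in Problem \ref{BcProb}.

\begin{proposition}\label{Recip}
Let $P$ be an $n$-dimensional reflexive polytope whose quantized barycenters do not all vanish. Then the first nonzero coefficient in \eqref{expansion} has even index $2s$, and
$$
\#\{k\in\NN:\Bc_k(P)=0\}+s\le\frac{n-1}2.
$$
\end{proposition}

When the dimension is free, finiteness and parity are the only restrictions. This solves Problem \ref{BcProb}.

\begin{theorem}\label{SecondThm}
Let $S\subset\NN$ be finite, let $s\ge0$ be an integer, and let $\eps>0$. There is a toric Fano manifold $X$, with polytope $P$, such that:
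\begin{enumerate}[\rm(i)]
\item for $k\in\NN$, $\Bc_k(P)=0$ if and only if $k\in S$;
\item the first nonzero coefficient in \eqref{expansion} is $a_{2s}(P)$, so $X$ is K\"ahler--Einstein if and only if $s\ge1$;
\item $\delta_k(X)>1-\eps$ for all $k\in\oN$;
\item if $s\ge1$, then $(X,-kK_X)$ is Chow polystable for $k\in S$ and Chow unstable for $k\in\NN\setminus S$.
\end{enumerate}
\end{theorem}

So the answer to \cite[Problem 2.4]{JR} is yes, for any finite set of levels. The answer to the question of \cite{JRZ} is no; Example \ref{EightEx} is an explicit counterexample of dimension $8$. The $a_i(P)$ are higher Donaldson--Futaki invariants of product test configurations \cite[Theorem 2.14]{JR}. By (ii), arbitrarily many of these obstructions to asymptotic Chow semistability can vanish while a later one does not.

\subsection{An application to K-stable manifolds}

The phenomenon in Corollary \ref{TwoCases}(i) does not require holomorphic vector fields.

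\begin{corollary}\label{KstableCor}
For every $K\in\NN$ and $\eps>0$ there is a K-stable Fano manifold $Y$ with $\delta_{2k}(Y)<\eps$ for all $k\le K$.
\end{corollary}

\subsection{Organization}

Our toric manifolds are bundles over products of projective spaces. In Section \ref{ModelSec} we express $\Bc_k$ as a weighted barycenter of the fiber, with a weight depending on $k$. We then want weights that are exactly symmetric at some levels and not at others. This is a Diophantine problem about products of binomial coefficients. It is solved in Sections \ref{ArithSec} and \ref{BreakSec} by a sieve argument. Section \ref{ChowSec} deduces Theorem \ref{SecondThm}.

The asymmetry produced in this way is tiny and its size is unknown. In Section \ref{MainSec} we amplify it by coupling many copies weakly to one simplex. We show that the resulting biases, as functions of $k$, span an ideal of $C(\oN)$ after taking the closure. Theorem \ref{MainThm} follows. Section \ref{ExSec} contains examples.

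\section{Quantized barycenters of twisted products of simplices}\label{ModelSec}

For $r\ge2$ let
$$
\Sigma_r:=\Big\{z\in\RR^r: z_i\ge-1,\ \textstyle\sum_iz_i=0\Big\},
$$
with the lattice of integer points of sum zero. This is the polytope of $\PP^{r-1}$. We identify $\Sigma_2$ with $[-1,1]$ by $t=z_1=-z_2$.

\begin{definition}
Let $F$ be a product of simplices $\Sigma_r$. A \emph{twist} of $F$ is a pair $(N,w)$, where $N\ge2$ is an integer and $w$ is an integral linear form with $|w|<N$ on $F$. A \emph{model on $F$} is a finite list of twists $(N_j,w_j)$, with repetitions allowed. Its polytope is
$$
P:=\Big\{(x,(y^j)_j): x\in F,\ y^j\in\RR^{N_j},\ y^j_i\ge-1,\ \textstyle\sum_iy^j_i=w_j(x)\Big\},
$$
with the lattice of integer points in its linear span. The model is \emph{divisible} if all the numbers $r$ and $N_j$ are even and all the forms $w_j/2$ are integral.
\end{definition}

For $k\in\oN$, with the convention $1/\infty=0$, set
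\begin{equation}\label{weight}
\Phi_k(N,\tau):=\prod_{i=1}^{N-1}\Big(1+\frac{\tau}{N+i/k}\Big),
\qquad
W_k(x):=\prod_j\Phi_k(N_j,w_j(x)).
\end{equation}
Let $\nu_k$ be the probability measure on $F$ proportional to $W_k\,\mu_k^F$, and let $\EE_k$ denote expectation with respect to $\nu_k$. The functions $W_k$ are positive and converge uniformly to $W_\infty$. Hence $k\mapsto\EE_k[f]$ is continuous on $\oN$ for every continuous $f$.

The next lemma is a lattice point version of a classical reduction to the fiber, used by Koiso--Sakane \cite{KS} and Mabuchi \cite{Mab}.

\begin{lemma}\label{ModelLem}
The polytope $P$ of a model is reflexive and Delzant. Let $X$ be its toric Fano manifold. The barycenter $\Bc_k(P)$ is the image of $\EE_k[x]$ under an injective linear map independent of $k$, and
\begin{equation}\label{deltaModel}
\delta_k(X)^{-1}=1+\max_z\EE_k[z],\qquad k\in\oN,
\end{equation}
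where $z$ runs over all coordinates $z_i$ of all factors of $F$. If the model is divisible, then $-K_X$ is divisible by $2$ in $\mathrm{Pic}(X)$.
\end{lemma}

\begin{proof}
Over each $x\in F$, the block $y^j$ ranges over a simplex of positive size $N_j+w_j(x)$. So $P$ is combinatorially a product of simplices, and each facet is given by setting one coordinate equal to $-1$. At a vertex, all but one of the coordinates in each block equal $-1$. These coordinates identify the lattice with $\ZZ^n$, because the omitted ones are integral linear combinations of them. Hence $P$ is a reflexive Delzant lattice polytope. If the model is divisible, every coordinate of every vertex is odd. Then $P$ is a lattice translate of twice a lattice polytope, which proves the last assertion.

Over a point $x$ in the support of $\mu_k^F$, the number of points of $k^{-1}\ZZ^{N_j}$ in the $j$-th simplex is
$$
\binom{k(N_j+w_j(x))+N_j-1}{N_j-1}.
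$$
As a function of $x$, this is proportional to $\Phi_k(N_j,w_j(x))$. The volume of the simplex is proportional to $\Phi_\infty(N_j,w_j(x))$. So $\mu_k^P$ projects to $\nu_k$. Put $b=\EE_k[x]$. By permutation symmetry in each block, the mean of $y^j_i$ is $w_j(b)/N_j$. This describes $\Bc_k(P)$.

Finally let $m=\max_zz(b)\ge0$. If $m=0$, then $b=0$. If $m>0$, then $-b/m\in F$, so $w_j(b)/N_j<m$. In both cases \eqref{RTZ} gives \eqref{deltaModel}.
\end{proof}

\begin{lemma}\label{EstLem}
Put $\beta_k=\int_0^1(1+v/k)^{-1}dv$ and $\gamma_k=(1+1/k)^{-1}$. As $N\to\infty$, uniformly for $k\in\oN$ and for $\tau$ in a bounded set,
\begin{align}
\log\Phi_k(N,\tau)&=\beta_k\tau+O(N^{-1}),\label{est1}\\
\log\big(\Phi_k(N,\tau)\Phi_k(N,-\tau)\big)&=-\gamma_k\tau^2/N+O(N^{-2}).\label{est2}
\end{align}
\end{lemma}

\begin{proof}
Expanding the logarithms, the left sides are
$$
\tau\sum_{i=1}^{N-1}\frac1{N+i/k}+O(N^{-1})
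\qquad\text{and}\qquad
-\tau^2\sum_{i=1}^{N-1}\frac1{(N+i/k)^2}+O(N^{-3}).
$$
Compare these Riemann sums with the integrals of $(1+v/k)^{-1}$ and $(1+v/k)^{-2}$ over $[0,1]$. Both integrands are Lipschitz uniformly in $k$, and the second integral is $\gamma_k$.
\end{proof}

A model on a cube $F=[-1,1]^m$ is called \emph{symmetric at level $k$} if $W_k(-x)=W_k(x)$ on the support of $\mu_k^F$. In that case $\EE_k[x]=0$. This symmetry need not come from an automorphism of $P$.

\section{Multiplicative relations among values of rational functions}\label{ArithSec}

This section is purely arithmetic. Products of values of rational functions were studied by K\'atai and Elliott; see \cite{Ell}. We need a statement about several functions at once, with control of the exponents.

\begin{proposition}\label{ArithProp}
Let $R_1,\ldots,R_m\in\QQ(q)$ be quotients of products of linear polynomials over $\QQ$, positive for large $q$. Suppose that they are multiplicatively independent modulo constants. For all $\eta>0$ and $q_0\in\NN$ there are integers $(c_q)_{q\ge q_0}$, almost all zero, such that
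$$
\sum_qc_q=0,\qquad \sum_q\frac{|c_q|}q<\eta,\qquad
\prod_qR_1(q)^{c_q}\ne1,\qquad \prod_qR_i(q)^{c_q}=1\quad(i\ge2).
$$
\end{proposition}

We use the prime number theorem and the following standard case of Brun's upper bound sieve \cite[Chapter 2]{HR}. Let $\ell,\ell'$ be non-proportional primitive linear polynomials over $\ZZ$, and let $C$ be fixed. Then
\begin{equation}\label{Brun}
\#\{1\le q\le D:\ \ell(q)\ell'(q)\text{ has no prime factor in }(C,\sqrt D\,]\}=O(D/\log^2D).
\end{equation}
As usual, $\pi(D)$ is the number of primes up to $D$, and $v_p$ is the $p$-adic valuation.

\begin{proof}
Write $R_i$ as a constant times $\prod_{\alpha=1}^A\ell_\alpha^{e_{i\alpha}}$, where the $\ell_\alpha$ are distinct primitive linear polynomials over $\ZZ$ with positive leading coefficients. The vectors $e_i\in\ZZ^A$ are linearly independent. Choose $\lambda\in\ZZ^A$ with $e_1\cdot\lambda\ne0$ and $e_i\cdot\lambda=0$ for $i\ge2$. After renumbering the $\ell_\alpha$, assume $\lambda_1\neq0$. Define linear forms in $c=(c_q)$ by
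$$
V_{\alpha,p}(c):=\sum_qc_q\,v_p(\ell_\alpha(q)).
$$
If $\sum c_q=0$, then the positive number $\prod_qR_i(q)^{c_q}$ has $p$-adic valuation $\sum_\alpha e_{i\alpha}V_{\alpha,p}(c)$. So the last two conditions of the proposition follow if
\begin{equation}\label{goal}
\text{the vectors }(V_{\alpha,p}(c))_\alpha,\ p\text{ prime, all lie in }\QQ\lambda\text{ and are not all zero.}
\end{equation}

Increase $q_0$, and choose $C_0\ge1$, so that $1\le\ell_\alpha(q)\le C_0q$ for all $\alpha$ and $q\ge q_0$. Put $\vartheta=1/(8AC_0)$. Let $D$ be a large integer. All constants below are independent of $D$.

\smallskip\noindent\emph{Step 1: first occurrences of primes.}
Let $\mathcal C$ be the set of pairs $(\alpha,p)$ such that $p\mid\ell_\alpha(q)$ for some $q\in[q_0,D]$, and let $f(\alpha,p)$ be the least such $q$. We have $|\mathcal C|\le A\pi(C_0D)=O(\pi(D))$. Let $I$ be the set of values of $f$ that exceed $\vartheta D$.

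If $c\ne0$ is supported on $I$, then some $V_{\alpha,p}(c)$ is nonzero. Indeed, let $q=f(\alpha,p)$ be the largest element of its support. Then $V_{\alpha,p}(c)=c_qv_p(\ell_\alpha(q))\ne0$.

We claim that, for large $D$,
\begin{equation}\label{Isize}
|I|\ge|\mathcal C|-\pi(D)/4.
\end{equation}
At most $A\pi(C_0\vartheta D)=(1/8+o(1))\pi(D)$ pairs have $f\le\vartheta D$. Suppose $q=f(\alpha,p)>\vartheta D$. Minimality gives $q-p<q_0$, so $p\ge\vartheta D/2$ and $\ell_\alpha(q)/p\le C:=2C_0/\vartheta$. Therefore $p$ is determined by $\alpha$ and $q$, and $\ell_\alpha(q)$ has no prime factor in $(C,\sqrt D\,]$. So each $q\in I$ has at most $A$ preimages under $f$. By \eqref{Brun}, only $o(\pi(D))$ elements of $I$ have more than one. This proves \eqref{Isize}.

\smallskip\noindent\emph{Step 2: the equations.}
Let $\mathcal P$ be the set of primes $p\le D-q_0$ that divide none of the leading coefficients of the $\ell_\alpha$. Then $|\mathcal P|=\pi(D)-O(1)$, and $(\alpha,p)\in\mathcal C$ for all $\alpha$ and all $p\in\mathcal P$. Consider the following list $\mathcal T$ of linear forms on $\ZZ^I$:
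$$
\sum_qc_q,\qquad
\lambda_1V_{\alpha,p}-\lambda_\alpha V_{1,p}\quad(\alpha\ge2,\ p\in\mathcal P),\qquad
V_{\alpha,p}\quad((\alpha,p)\in\mathcal C,\ p\notin\mathcal P).
$$
By Step 1, a nonzero common zero of these forms satisfies \eqref{goal}. The list has $|\mathcal C|-|\mathcal P|+1$ members, so \eqref{Isize} gives, for large $D$,
\begin{equation}\label{surplus}
|I|-|\mathcal T|\ge\pi(D)/2.
\end{equation}

\smallskip\noindent\emph{Step 3: a bounded solution.}
For $T\in\mathcal T$ let $\|T\|$ be the sum of the absolute values of its coefficients. Each $\ell_\alpha(q)$ with $q\in I$ has at most two prime factors above $\sqrt D$, counted with multiplicity. So the sum of $\|T\|$ over the forms attached to primes $p>\sqrt D$ is $O(|I|)=O(\pi(D))$. There are $O(\sqrt D)$ other forms, and each has $\|T\|=O(D\log D)$. Hence
$$
\prod_{T\in\mathcal T}(1+\|T\|)\le e^{C_1\pi(D)}
$$
for some constant $C_1>0$.

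Fix an integer $B>e^{2C_1}$. On the box $\{0,\ldots,B-1\}^I$, the form $T$ takes at most $B(1+\|T\|)$ values. By \eqref{surplus},
$$
B^{|\mathcal T|}e^{C_1\pi(D)}<B^{|I|}.
$$
So two distinct points of the box have the same value under every $T$. Their difference $c$ is a nonzero common zero, and
$$
\sum_q\frac{|c_q|}q\le\frac{B|I|}{\vartheta D}=O\Big(\frac1{\log D}\Big).
$$
This is less than $\eta$ for large $D$.
\end{proof}

\section{Breaking the symmetry at a single level}\label{BreakSec}

In this section $F=[-1,1]$, with coordinate $t$. The manifolds are then $\PP^1$-bundles over products of projective spaces.

\begin{proposition}\label{BreakProp}
Let $K\in\NN$, let $s\ge0$ be an integer, and let $\eta>0$. There are divisible models on $[-1,1]$ of both of the following kinds, with $|\log W_k|<\eta$ for all $k\in\oN$.
\begin{enumerate}[\rm(a)]
\item Given $k_0\le K$: a model that is symmetric at every level in $\{1,\ldots,K,\infty\}\setminus\{k_0\}$, with $\EE_{k_0}[t]\ne0$ and $\EE_k[t]=O(k^{-2s-2})$.
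\item A model that is symmetric at the levels $1,\ldots,K$, such that $k^{2s}\EE_k[t]$ has a finite nonzero limit.
\end{enumerate}
\end{proposition}

We begin with the construction. Put $Q=(K+2)!$, and choose integers $e_j$, indexed by positive multiples $j$ of $Q$, as follows. If $s=0$, take $e_Q=1$ and all other $e_j=0$. If $s\ge1$, take $e_j$ supported on $\{Q,2Q,\ldots,(s+2)Q\}$ with
\begin{equation}\label{moments}
\sum_je_jj=\sum_je_j=0,\qquad \sum_je_jj^{1-2l}=0\quad(1\le l<s),\qquad \sum_je_jj^{1-2s}\ne0.
\end{equation}
This is possible because a generalized Vandermonde matrix with distinct positive nodes and distinct exponents is invertible.

Given a finitely supported integer sequence $c=(c_q)_{q\ge2}$, consider the model that contains $|e_jc_q|$ copies of the twist
$$
\big(jq,\ \mathrm{sgn}(e_jc_q)\,jt\big)
$$
for each $j$ and $q$. It is divisible, and
\begin{equation}\label{ratio}
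\frac{W_k(t)}{W_k(-t)}=\prod_q\prod_j\left(\frac{\Phi_k(jq,jt)}{\Phi_k(jq,-jt)}\right)^{e_jc_q}.
\end{equation}
Take $t=u/k$, with integers $1\le u\le k$. Cancelling common factors gives
\begin{equation}\label{Rku}
\frac{W_k(u/k)}{W_k(-u/k)}=\prod_qR_{k,u}(q)^{c_q},
\qquad
R_{k,u}(q):=\prod_j\left(\frac{\prod_{i=-ju}^{ju-1}\big(j(k+1)q+i\big)}{\prod_{i=1-ju}^{ju}(jkq+i)}\right)^{e_j}.
\end{equation}

\begin{lemma}\label{IndepLem}
The rational functions $R_{k,u}$, $1\le u\le k\le K+1$, are multiplicatively independent modulo constants.
\end{lemma}

\begin{proof}
Consider a product of powers of these functions, with exponents not all zero. Let $(k,u)$ be the lexicographically largest index with a nonzero exponent. Let $J$ be the largest $j$ with $e_j\ne0$. Since $k+1$ divides $J$, the factor
$$
J(k+1)q+Ju-1
$$
of $R_{k,u}$ is primitive. Every other factor displayed in \eqref{Rku} that occurs in the product has either a smaller leading coefficient, or the same leading coefficient and a smaller constant term. None of them is proportional to this one. So the product is not constant.
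\end{proof}

\begin{lemma}\label{DecayLem}
If $c\ne0$, then $k^{2s}\big(W_k(t)-W_k(-t)\big)$ converges uniformly on $[-1,1]$ to a nonzero odd continuous function $G$. If $s\ge1$, then $W_\infty$ is even.
\end{lemma}

\begin{proof}
For $s=0$, we have $W_\infty(t)/W_\infty(-t)=\prod_q\big(\frac{q+t}{q-t}\big)^{c_q(Qq-1)}$, which is not identically $1$.

Let $s\ge1$. Put $N=jq$ and $Y=1+\frac1{2k}+\frac tq$, and note that $Y$ does not depend on $j$. Up to an additive term independent of $t$, the function $\log\Phi_k(jq,jt)$ equals
$$
\sum_{i=1}^{N-1}\log\Big(Y+\frac1k\Big(\frac iN-\frac12\Big)\Big)
=(N-1)\log Y-\sum_{l\ge1}\frac{p_l(N)}{2l\,(kY)^{2l}},
$$
where $p_l(N)=\sum_{i=1}^{N-1}(i/N-1/2)^{2l}$. The odd powers have cancelled under $i\mapsto N-i$.

By the Euler--Maclaurin formula, $p_l(N)$ is a linear combination of $N,1,N^{-1},N^{-3},\ldots,N^{1-2l}$. The coefficient of $N^{1-2l}$ is the Bernoulli number $B_{2l}\ne0$. Multiply by $e_j$ and sum over $j$. By \eqref{moments}, the term with $\log Y$ and the terms with $l<s$ disappear. The term with $l=s$ becomes $C\,q^{1-2s}(kY)^{-2s}$, where $C\ne0$ is independent of $q$. Thus \eqref{ratio} gives
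$$
k^{2s}\log\frac{W_k(t)}{W_k(-t)}\longrightarrow H(t):=C\sum_qc_q\,q\big((q+t)^{-2s}-(q-t)^{-2s}\big)
$$
uniformly on $[-1,1]$. The rational function $H$ has a pole, so it is nonzero. It follows that $W_\infty$ is even and $G=HW_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{BreakProp}]
By Lemma \ref{IndepLem}, Proposition \ref{ArithProp} applies to the $R_{k,u}$ with $k\le K+1$, and any one of them may play the role of $R_1$. For the resulting $c$, estimate \eqref{est1} gives
$$
\log W_k(t)=\beta_kt\Big(\sum_qc_q\Big)\Big(\sum_je_jj\Big)+O\Big(\sum_q\frac{|c_q|}q\Big).
$$
The first term vanishes, and the implied constant depends only on $(e_j)$. So we can arrange that $|\log W_k|<\eta/2$ for all $k$. We shall also use the identity
\begin{equation}\label{mean}
\EE_k[t]=\frac{\int t\,\big(W_k(t)-W_k(-t)\big)\,d\mu_k^F}{2\int W_k\,d\mu_k^F}.
\end{equation}

(a) Use the construction with $s+1$ in place of $s$, and take $R_1=R_{k_0,1}$. For $1\le u\le k\le K$, formula \eqref{Rku} shows that $W_k(u/k)\ne W_k(-u/k)$ exactly when $(k,u)=(k_0,1)$. This gives the symmetry at the finite levels, and $\EE_{k_0}[t]\ne0$ by \eqref{mean}. Lemma \ref{DecayLem} gives the symmetry at $\infty$ and the decay.

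(b) Take $R_1=R_{K+1,1}$. Then $c\ne0$, and the model is symmetric at the levels $1,\ldots,K$. Add the two twists $(N,\pm2t)$, with $N$ large and even. This preserves the symmetries, and by \eqref{est2} we still have $|\log W_k|<\eta$. By \eqref{mean} and Lemma \ref{DecayLem}, $k^{2s}\EE_k[t]$ now converges to a positive multiple of
$$
\int_{-1}^1tG(t)\Big(1-\frac{4t^2}{N^2}\Big)^{N-1}dt
=\sum_{l\ge0}\binom{N-1}l\frac{(-4)^l}{N^{2l}}\int_{-1}^1t^{2l+1}G(t)\,dt.
$$
Since $G$ is odd and nonzero, one of its odd moments is nonzero. Let $l_0$ index the first. The corresponding term has exact order $N^{-l_0}$, and the later terms sum to $O(N^{-l_0-1})$. So the limit is nonzero for large $N$.
\end{proof}

\section{Vanishing sets and Chow stability}\label{ChowSec}

\begin{proof}[Proof of Proposition \ref{Recip}]
The vector $m(k)=\sum_{u\in kP\cap M}u$ is a polynomial in $k$ of degree at most $n+1$, with $m(0)=0$. By reciprocity, $(-1)^{n+1}m(-k)$ is the sum of the interior lattice points of $kP$ \cite[Proposition 4.1]{BV}. Since $P$ is reflexive, these are the lattice points of $(k-1)P$. Hence $m(-1-k)=(-1)^{n+1}m(k)$, and so
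$$
m(k)=(2k+1)^e\,k(k+1)\,U\big(k(k+1)\big).
$$
Here $e=0$ for odd $n$ and $e=1$ for even $n$, and $U$ is a nonzero vector-valued polynomial of degree at most $\lfloor\frac{n-1}2\rfloor$. Put $s=\lfloor\frac{n-1}2\rfloor-\deg U$. Then $\Bc_k(P)=m(k)/(k\,\#(kP\cap M))$ has exact order $k^{-2s}$. It vanishes for at most $\deg U$ values of $k\in\NN$.
\end{proof}

We use two facts about Chow stability. First, if $(X,-kK_X)$ is toric and Chow semistable, then $\Bc_k(P)=\Bc(P)$ \cite[Theorem 1.2]{Ono11}. Second, $(X,-kK_X)$ is Chow polystable if it has a \emph{balanced} embedding \cite{Zh,PS}. This means that some basis of $H^0(X,-kK_X)$ is orthogonal, with equal norms, for the $L^2$ product given by its own Fubini--Study metric and Fubini--Study volume form.

The next lemma is a variant of Ono's criterion in terms of concave functions \cite{Ono13}.

\begin{lemma}\label{KernelLem}
Let $P$ be the polytope of a toric Fano manifold $X$, let $k\in\NN$, and put $A=P\cap k^{-1}M$. Suppose there are probability measures $\kappa_p$ on $A$, depending measurably on $p\in\operatorname{int}P$, such that $\kappa_p$ has full support and mean $p$, and
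$$
\int\kappa_p\,d\mu^P_\infty(p)=\mu_k^P.
$$
Then $(X,-kK_X)$ is Chow polystable.
\end{lemma}

\begin{proof}
For $h\in\RR^A$ set
$$
\varphi_h(\xi)=\log\sum_{u\in A}e^{h(u)+\langle u,\xi\rangle},\qquad
\psi_h(p)=\inf_\xi\big(\varphi_h(\xi)-\langle p,\xi\rangle\big),
$$
and let $\mathcal F(h)=\int\psi_h\,d\mu_\infty^P-\int h\,d\mu_k^P$. The hypothesis implies $\Bc_k(P)=\Bc(P)$. So $\mathcal F$ is unchanged when an affine function is added to $h$.

Let $g_h(p)$ be the maximum of $\int h\,d\kappa$ over the probability measures $\kappa$ on $A$ with mean $p$. Since $\varphi_h(\xi)\ge\max_u(h(u)+\langle u,\xi\rangle)$, we have $\psi_h\ge g_h$. Therefore
$$
\mathcal F(h)\ge\int\Big(g_h(p)-\int h\,d\kappa_p\Big)\,d\mu_\infty^P(p).
$$
The right side is continuous and positively homogeneous in $h$, and it is invariant under adding affine functions. A measure of full support can attain the maximum $g_h(p)$ only if $h$ annihilates all signed measures of mass zero and first moment zero, that is, only if $h$ is affine. So the right side is positive for non-affine $h$. Thus $\mathcal F$ is proper modulo affine functions, and it has a minimum.

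For interior $p$, the derivative of $\psi_h(p)$ with respect to $h(u)$ is $e^{h(u)+\langle u,\xi\rangle-\varphi_h(\xi)}\in(0,1)$, where $\nabla\varphi_h(\xi)=p$. This is the pointwise squared Fubini--Study norm of $s_u$ for the basis $s_u=e^{h(u)/2}\chi^{ku}$ of rescaled monomials. The moment map $\nabla\varphi_h$ pushes the normalized Fubini--Study volume form forward to $\mu_\infty^P$. So at a minimum of $\mathcal F$ all the $s_u$ have the same $L^2$ norm. They are orthogonal by torus invariance, and the embedding is balanced.
\end{proof}

\begin{lemma}\label{BernLem}
For each $k\in\NN$ there is $\eta_k>0$ with the following property. Suppose that a model on $[-1,1]$ has $\EE_k[t]=\EE_\infty[t]=0$ and $|\log W_k|,|\log W_\infty|<\eta_k$. Then its polytope satisfies the hypothesis of Lemma \ref{KernelLem} at level $k$.
\end{lemma}

\begin{proof}
We first treat the interval. For $|t|<1$ let $\rho_t$ be the law of $t'$, where $k(t'+1)$ is binomial with $2k$ trials and success probability $(1+t)/2$. It has mean $t$, and $\int\rho_t\,d\mu_\infty^F=\mu_k^F$ by the beta integral. The signed measure
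$$
\omega=\nu_k-\int\rho_t\,d\nu_\infty(t)
$$
has mass zero, first moment zero, and total variation $O(\eta_k)$. For $|t|\le1/2$, replace $\rho_t$ by $\rho_t+\omega/\nu_\infty([-\frac12,\frac12])$. For these $t$ every atom of the original $\rho_t$ is at least $4^{-2k}$, so the atoms stay positive if $\eta_k$ is small. Now $\rho_t$ has full support and mean $t$, and $\int\rho_t\,d\nu_\infty=\nu_k$.

Write an interior point $p=(t,(y^j)_j)$ of $P$ in the form $y^j_i+1=(N_j+w_j(t))\,b^j_i$. Under $\mu_\infty^P$, the probability vectors $b^j$ are uniformly distributed on their simplices, and they are independent of each other and of $t$. Draw $t'$ from $\rho_t$. Then, independently for each $j$, draw $\big(k(y'^j_i+1)\big)_i$ from the multinomial law with $k(N_j+w_j(t'))$ trials and probabilities $b^j$. Let $\kappa_p$ be the law of $(t',(y'^j)_j)$.

This measure has full support. Its mean is $p$, because each $w_j$ is linear. By Dirichlet's integral, a multinomial law averaged over uniformly distributed probabilities is uniform on its support. Hence $\int\kappa_p\,d\mu_\infty^P=\mu_k^P$.
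\end{proof}

\begin{proof}[Proof of Theorem \ref{SecondThm}]
Choose $\eta>0$ with $e^{2\eta}-1<\eps$ and with $\eta\le\eta_k$ for all $k\in S$. Choose $K$ with $S\subset\{1,\ldots,K\}$, and let $P_0$ be the polytope given by Proposition \ref{BreakProp}(b). Since $k^{2s}\Bc_k(P_0)$ has a nonzero limit, the set $Z=\{k\in\NN:\Bc_k(P_0)=0\}$ is finite. It contains $S$.

For each $k_0\in Z\setminus S$, let $P_{k_0}$ be given by Proposition \ref{BreakProp}(a), with $\max Z$ in place of $K$. Put
$$
P=P_0\times\prod_{k_0\in Z\setminus S}P_{k_0}.
$$
The quantized barycenter of a product is the tuple of those of its factors. This gives (i) and (ii). Each factor has $|\EE_k[t]|\le e^{2\eta}-1<\eps$, so \eqref{deltaModel} gives (iii).

Let $s\ge1$. For $k\notin S$ we have $\Bc_k(P)\ne0=\Bc(P)$, so $(X,-kK_X)$ is Chow unstable. For $k\in S$, Lemma \ref{BernLem} applies to every factor. The products of the resulting measures satisfy the hypothesis of Lemma \ref{KernelLem} for $P$. This proves (iv).
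\end{proof}

\section{Prescribing the \texorpdfstring{$\delta_k$}{delta k}-invariants}\label{MainSec}

Fix a finite set $S\subset\oN$ and $\eta>0$.

\begin{definition}
A divisible model on a cube $[-1,1]^m$, with coordinates $x_1,\ldots,x_m$, is \emph{admissible} if it is symmetric at every level in $S$ and
$$
\sup_{k\in\oN}\max_i|\EE_k[x_i]|<\eta.
$$
Its \emph{profile} is the continuous function $k\mapsto\EE_k[x_1]$. Let $\mathcal V\subset C(\oN)$ be the closed linear span of the profiles of all admissible models.
\end{definition}

\subsection{A mean field amplifier}

Let $r\ge2$ be even. For $\theta\in\RR$ and $\sigma\ge0$, let $\langle\,\cdot\,\rangle_{k,\theta,\sigma}$ denote expectation for the probability measure on $\Sigma_r$ proportional to
\begin{equation}\label{Gibbs}
\exp\big(\gamma_k(\theta z_1-\sigma|z|^2)\big)\,\mu_k^{\Sigma_r}.
\end{equation}
In the next proposition the function $\theta$ may be large, although all profiles are small.

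\begin{proposition}\label{AmpProp}
Let $\theta\in\mathcal V$, $\sigma\ge0$ and $\eps>0$. There is a divisible model on $\Sigma_r\times[-1,1]^m$, for some $m\ge0$, with coordinates $(z,x)$, such that:
\begin{enumerate}[\rm(i)]
\item $|\EE_k[z_i]-\langle z_i\rangle_{k,\theta(k),\sigma}|<\eps$ for all $i$ and all $k\in\oN$;
\item $\sup_k|\EE_k[x_i]|<\eta$ for all $i$;
\item $\EE_k[(z,x)]=0$ for $k\in S$;
\item if $r=2$, the model is symmetric at every level in $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
The derivatives of $\langle z_i\rangle_{k,\theta,\sigma}$ in $\theta$ and $\sigma$ are covariances of bounded functions, so they are bounded in terms of $r$ alone. We may therefore assume that $\sigma>0$ and that $\theta=\sum_g\theta_gm_g$ is a finite sum. Here the $\theta_g$ are nonzero real numbers, and $m_g$ is the profile of an admissible model $\mathcal M_g$.

Choose integers $b_g$ with the sign of $\theta_g$, and set $\kappa_g=\theta_g/(16rb_g)>0$. Take the $|b_g|$ so large that $8r\sum_g\kappa_g\le\sigma$. Define $\kappa_0\ge0$ by $8r(\kappa_0+\sum_g\kappa_g)=\sigma$.

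For an ordered pair $(i,l)$ of distinct indices in $\{1,\ldots,r\}$, put $\Delta_{il}=z_i-z_l$. Put $\epsilon_{il}=-1$ if $l=1$, and $\epsilon_{il}=1$ otherwise. Since $\sum z_i=0$,
\begin{equation}\label{sums}
\sum_{i\ne l}\Delta_{il}^2=2r|z|^2,\qquad \sum_{i\ne l}\epsilon_{il}\Delta_{il}=2rz_1.
\end{equation}

Let $N$ be a large even integer. Start from $\Sigma_r$, and do the following for each ordered pair $(i,l)$.
\begin{itemize}
\item For each $g$, adjoin $\lfloor\kappa_gN\rfloor$ copies of the cube of $\mathcal M_g$, each with its own twists. For each copy, with first coordinate $\xi$, add the two twists $\big(N,\pm2(\Delta_{il}-\epsilon_{il}b_g\xi)\big)$.
\item Add $\lfloor\kappa_0N\rfloor$ copies of the two twists $(N,\pm2\Delta_{il})$.
\end{itemize}
The new linear forms are bounded independently of $N$, so this is a divisible model for large $N$. Write $\Psi(\tau)=\Phi_k(N,2\tau)\Phi_k(N,-2\tau)$. This function is even, and by \eqref{est2} it equals $1-4\gamma_k\tau^2/N+O(N^{-2})$ for bounded $\tau$. All error terms below are uniform in $k\in\oN$ and in $(z,x)$.

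Conditionally on $z$, the copies are independent. Let $\nu_k^g$ be the measure of the model $\mathcal M_g$. The conditional law of a copy is proportional to $\Psi(\Delta_{il}-\epsilon_{il}b_g\xi)\,\nu_k^g$, so it has density $1+O(N^{-1})$ with respect to $\nu_k^g$. Since $\mathcal M_g$ is admissible, (ii) holds for large $N$.

Integrating out one copy produces the factor
\begin{equation}\label{Zfactor}
\int\Psi(\Delta_{il}-\epsilon_{il}b_g\xi)\,d\nu_k^g
=C\exp\Big(-\frac{4\gamma_k}N\big(\Delta_{il}^2-2\epsilon_{il}b_gm_g(k)\Delta_{il}\big)+O(N^{-2})\Big),
\end{equation}
where $C$ is independent of $z$. Multiply the $O(N)$ factors together and use \eqref{sums}. The density of the law of $z$ with respect to $\mu_k^{\Sigma_r}$ is proportional to
$$
\exp\Big(\gamma_k\Big(16r\sum_g\kappa_gb_gm_g(k)\,z_1-8r\big(\kappa_0+\sum_g\kappa_g\big)|z|^2\Big)+O(N^{-1})\Big).
$$
Up to the error term, this is \eqref{Gibbs} with parameters $\theta(k)$ and $\sigma$. So (i) holds for large $N$.

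Let $k\in S$. Then $\nu_k^g$ is invariant under negation. So the left side of \eqref{Zfactor} does not depend on the sign $\epsilon_{il}$, and it is the same function of $\Delta_{il}$ for all pairs $(i,l)$. The law of $z$ is therefore exactly invariant under permutations, and $\EE_k[z]=0$. Moreover, the conditional mean of a copy attached to $(i,l)$ is an odd function of $\Delta_{il}$. The law of $\Delta_{il}$ is symmetric, as one sees by transposing $i$ and $l$. Hence $\EE_k[x]=0$, which proves (iii).

Finally, if $r=2$ and $k\in S$, the weight of each copy and each factor $\Psi$ is unchanged by $(z,x)\mapsto(-z,-x)$ at the points of level $k$. This proves (iv).
\end{proof}

\subsection{The space of profiles}

\begin{proposition}\label{IdealProp}
$\mathcal V=\{f\in C(\oN):f|_S=0\}$.
\end{proposition}

\begin{proof}
We first show that $\mathcal V$ is an ideal. Take $r=2$, so that $z_1=t$ and $|z|^2=2t^2$. Let $\theta\in\mathcal V$ and $\sigma\ge0$. For small $\lambda>0$ the function
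$$
f_\lambda(k)=\langle t\rangle_{k,\lambda\theta(k),\sigma}
$$
has supremum norm less than $\eta$. By Proposition \ref{AmpProp}, it is then a uniform limit of profiles of admissible models. So $f_\lambda\in\mathcal V$.

Since $t$ is bounded, Taylor expansion in $\lambda$ and $\sigma$ is uniform in $k$. As $\lambda\to0$ we get $f_\lambda/\lambda\to\theta g_\sigma$, where $g_\sigma(k)=\gamma_k\langle t^2\rangle_{k,0,\sigma}$. So $\mathcal V$ is stable under multiplication by $g_\sigma$. It is then also stable under multiplication by the uniform limit
$$
g(k):=\lim_{\sigma\to0}\frac{g_0(k)-g_\sigma(k)}{2\sigma}
=\gamma_k^2\big(\langle t^4\rangle_{k,0,0}-\langle t^2\rangle_{k,0,0}^2\big)
=\frac1{45}\Big(4-\frac3{k(k+1)}\Big).
$$
The last equality uses the second and fourth moments of the uniform law on $\{-k,\ldots,k\}$, which are $k(k+1)/3$ and $k(k+1)(3k^2+3k-1)/15$.

The function $g$ is continuous and injective on $\oN$. By the Stone--Weierstrass theorem, polynomials in $g$ are dense in $C(\oN)$. Hence $\mathcal V$ is a closed ideal, and so it consists of all functions that vanish on its common zero set.

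Every profile vanishes on $S$. Let $k_0\notin S$, and choose $K$ larger than all finite elements of $S\cup\{k_0\}$. Apply Proposition \ref{BreakProp} with $s=0$ and a sufficiently small bound on $|\log W_k|$, using (a) if $k_0<\infty$ and (b) if $k_0=\infty$. This gives an admissible model whose profile is nonzero at $k_0$. So the common zero set is $S$.
\end{proof}

\subsection{Proofs of the main theorem and its corollaries}

\begin{proof}[Proof of Theorem \ref{MainThm}]
We may assume $\eps<1$. Put $\eta=\eps/4$ and $d'_k=\max(d_k,\eta)$, and choose an even $r>1/\eta$. Then $0\le1/d'_k-1<r-1$.

For each $k\in\oN$, the function $\theta\mapsto\langle z_1\rangle_{k,\theta,0}$ is strictly increasing, vanishes at $0$, and tends to $r-1$ as $\theta\to\infty$. So there is a unique $\theta(k)\ge0$ with
$$
\langle z_1\rangle_{k,\theta(k),0}=1/d'_k-1.
$$
The expectation is jointly continuous in $(k,\theta)$, so strict monotonicity implies that $\theta(k)\to\theta(\infty)$. Also $\theta$ vanishes on $S$. By Proposition \ref{IdealProp}, $\theta\in\mathcal V$. For $i\ge2$, symmetry gives $\langle z_i\rangle=-\langle z_1\rangle/(r-1)\le0$.

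Apply Proposition \ref{AmpProp} with $\sigma=0$ and error $\eta$, and let $X'$ be the resulting manifold. By \eqref{deltaModel},
$$
|\delta_k(X')^{-1}-1/d'_k|<\eta\qquad\text{for all }k\in\oN.
$$
Since $\delta_k(X')$ and $d_k'$ are at most $1$, also $|\delta_k(X')-d'_k|<\eta$. By Proposition \ref{AmpProp}(iii), $\delta_k(X')=1$ for $k\in S$.

Let $X''$ be given by Theorem \ref{SecondThm} for the set $S\cap\NN$ and the error $\eta$, with $s=1$ if $\infty\in S$ and $s=0$ otherwise. Then $\delta_k(X'')>1-\eta$ for all $k$, and $\delta_k(X'')=1$ exactly for $k\in S$. Put $X=X'\times X''$. By \eqref{RTZ}, $\delta_k(X)=\min(\delta_k(X'),\delta_k(X''))$. Hence $\delta_k(X)=1$ exactly for $k\in S$, and $|\delta_k(X)-d_k|\le3\eta<\eps$ for all $k$.

For the last assertion, take $S=\emptyset$, and note that the convergent sequences in $[0,1]$ form a closed subset of $\ell^\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{TwoCases}]
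For (i), take $d_k=0$ for $k\le K$, $d_k=1$ for $k>K$, and $S=\{\infty\}$. For (ii), take $d_k=1$ for $k\le K$, $d_k=0$ for $k>K$, and $S=\{1,\ldots,K\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{KstableCor}]
Let $X$ be given by Corollary \ref{TwoCases}(i), with $\eps/4$ in place of $\eps$. All models used in its construction are divisible, so $-K_X=2L$ for an ample line bundle $L$. Let $f:Y\to X$ be the double cover branched along a smooth member of the very ample system $|-K_X|$. Then $Y$ is smooth, and $-K_Y=f^*L$ is ample.

Dervan proved that a Fano manifold is K-stable if it is a cyclic cover of a K-semistable Fano manifold $X$, branched along a smooth divisor in $|-\lambda K_X|$ with $\lambda\ge1$ \cite{Der}. Since $X$ is K\"ahler--Einstein, it follows that $Y$ is K-stable.

Fix $k\le K$. We have
$$
H^0(Y,-2kK_Y)\cong H^0(X,2kL)\oplus H^0(X,(2k-1)L).
$$
Let $h$ be the dimension of the first summand. The total dimension is at most $2h$, because $L$ is effective. By \eqref{RTZ}, there is a toric prime divisor $D\subset X$ along which the $h$ monomials of the first summand vanish to total order $kh/\delta_k(X)$. Complete their pullbacks to a basis. In the associated normalized divisor on $Y$, each component of $f^{-1}(D)$ has coefficient at least
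$$
\frac1{2k\cdot2h}\cdot\frac{kh}{\delta_k(X)}=\frac1{4\delta_k(X)}.
$$
Hence $\delta_{2k}(Y)\le4\delta_k(X)<\eps$.
\end{proof}

\section{Examples}\label{ExSec}

\subsection{Symmetry at level \texorpdfstring{$\infty$}{infinity}}

\begin{example}
The sevenfold of Nill--Paffenholz \cite{NP} is the model on $[-1,1]$ with three twists $(2,t)$ and one twist $(4,-2t)$. Its weight $W_\infty=(1+t/2)^3(1-t/2)^3$ is even. The numbers of lattice points over $t=-1,0,1$ are $672$, $945$ and $640$, so $\EE_1[t]=-32/2257$. The first two conditions in \eqref{moments} are modeled on this cancellation.
\end{example}

\subsection{Symmetry at level one}

\begin{example}\label{EightEx}
Take the model on $[-1,1]$ with the twists $(3,t)$, $(4,t)$ and $(3,-2t)$. Its manifold is the eightfold
$$
X=\PP\big(\cO\oplus\cO(1,1,-2)\big)\longrightarrow\PP^2\times\PP^3\times\PP^2.
$$
The numbers of lattice points over $t=1$ and over $t=-1$ agree:
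$$
15\cdot56\cdot3=2520=6\cdot20\cdot21.
$$
So $\Bc_1(P)=0$. On the other hand, $W_\infty$ is proportional to
\begin{multline*}
(3+t)^2(4+t)^3(3-2t)^2\\=5184+432t-3348t^2-1095t^3+454t^4+309t^5+60t^6+4t^7,
\end{multline*}
and $\frac{432}3-\frac{1095}5+\frac{309}7+\frac49=-\frac{1916}{63}\ne0$. So $\Bc(P)\ne0$. Thus $\delta_1(X)=1$, although $X$ is not K\"ahler--Einstein.
\end{example}

\subsection{Symmetry at all levels without Chow stability}

\begin{example}
The polystability in Theorem \ref{SecondThm}(iv) does not follow from the vanishing of the barycenters alone. Take the model on $[-1,1]$ with $m$ copies of the two twists $(4,\pm2t)$. It is symmetric at every level, so $\delta_k=1$ for all $k\in\oN$.

Fix $k\in\NN$ and let $m\to\infty$. The weight $W_k$ is the $m$-th power of a function with a strict maximum at $t=0$, so $\EE_k|t|$ decays exponentially in $m$. In contrast, $W_\infty=(1-t^2/4)^{3m}$, so $\EE_\infty|t|$ has order $m^{-1/2}$. The function $-|t|$ is concave, and it is linear on two lattice polytopes that cover $P$. Chow semistability at level $k$ would therefore require $\EE_\infty|t|\le\EE_k|t|$ \cite[Theorem 1.1]{Ono13}. So, given $K$, this K\"ahler--Einstein manifold is Chow unstable at all levels $k\le K$ once $m$ is large.
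\end{example}

\end{document}
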